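\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\k}{\Bbbk}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AW}{AW}

\begin{document}

\title[The equivariant spectral sequence and the front edge]{%
The equivariant spectral sequence and the front edge of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Papadima and Suciu which
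expresses the first differential of the equivariant spectral sequence
of a CW-complex through the comultiplication in homology. The proof
covers all coefficient modules at once, and needs no reduction to
special spaces. It rests on one identity: the twisted and untwisted
boundaries of a singular simplex differ in a single term, which is
read off from the Alexander--Whitney diagonal. We also deduce the
results of these authors on monodromy, on twisted Betti numbers, and
on minimal complexes.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Local coefficients}
In the 1940s, Steenrod \cite{St} and Eilenberg \cite{Ei} gave two
descriptions of homology with local coefficients. In one, coefficients
are carried along the edges of simplices. In the other, they are
tensored with the chains of the universal cover. Papadima and Suciu
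\cite{PS} used the second description, with cellular chains, to build
a spectral sequence relating twisted homology to ordinary homology.
In this note, we use the first description to compute its initial
differential.

\subsection{The equivariant spectral sequence}
Let $X$ be a connected CW-complex with fundamental group $\pi$, and
let $\k$ be a commutative ring. Write $H_q=H_q(X,\k)$ and
$\otimes=\otimes_{\k}$. Let $I\subset \k\pi$ be the augmentation ideal.
For a right $\k\pi$-module $M$, set $\gr^s(M)=MI^s/MI^{s+1}$. Since
$I/I^2\cong H_1$, the module structure induces maps
\[
\gr(\mu_M)\colon \gr^s(M)\otimes H_1\longrightarrow \gr^{s+1}(M).
\]
Under the hypothesis
\begin{equation}
\label{eq:hyp}
\text{$\k$ is a field, or $\k=\Z$ and $H_*(X,\Z)$ is torsion-free,}
\tag{$*$}
\end{equation}
the diagonal of $X$ makes $H_*$ a coalgebra. We denote by
$\nabla_X\colon H_q\to H_1\otimes H_{q-1}$ the component of
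bidegree $(1,q-1)$ of the comultiplication. The main theorem of
\cite{PS} reads as follows.

\begin{thm}[Papadima--Suciu]
\label{thm:A}
The submodules $MI^s$ determine a second-quadrant spectral sequence
with $E^1_{-s,s+q}(X,M)=H_q(X,\gr^s(M))$. If \eqref{eq:hyp} holds,
then $E^1_{-s,s+q}(X,M)=\gr^s(M)\otimes H_q$, and $d^1$ is the composite
\[
\gr^s(M)\otimes H_q
\xrightarrow{\ \id\otimes\nabla_X\ }
\gr^s(M)\otimes H_1\otimes H_{q-1}
\xrightarrow{\ \gr(\mu_M)\otimes\id\ }
\gr^{s+1}(M)\otimes H_{q-1}.
\]
\end{thm}

No finiteness condition is imposed on $X$ or $M$. The proof is in
\S\S\ref{subsec:edge}--\ref{subsec:proofA}, and uses only the
textbook facts listed in \S\ref{sec:chains}. We lift each singular
simplex to the universal cover by prescribing its first vertex.
All faces but one keep that vertex, so the twisted boundary differs
from the ordinary one in a single term. Evaluated on a cycle, this
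term is the composite above.

The original proof \cite[\S4]{PS}, the only one we know in this
generality, passes through a series of reductions: to $M=\k\pi$, to
$s=0$, to finite complexes, to the dual statement, to prime fields,
and finally to products of two Eilenberg--MacLane spaces, where a
cellular computation is made. None of these steps is needed here.

Particular covers have since been treated again. R\"uping and Stephan
\cite{RS} compute the first differential for covers whose group is a
finite $p$-group, with the help of a multiplicative structure on the
spectral sequence. Suciu \cite{Su26a} gives a cohomological version
for the universal abelian cover. Closest to this note is the work of
Liu, Maxim, and Wang \cite[\S2]{LMW} on infinite cyclic covers of
finite complexes. They write the twisted boundary as the ordinary one
plus $t-1$ times a cap product. To do so, they replace $X$ by a
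simplicial complex, choose a simplicial map to the circle and
compatible orderings of the vertices, and check the formula case by
case. (Their model also yields the higher differentials, which we do
not consider.) Lifting by the first vertex removes the triangulation,
the classifying map, and the cases, and it works for every $M$.

The ingredients of our argument are classical. The key identity
\eqref{eq:key} is the boundary formula of Steenrod and Eilenberg with
its untwisted part split off. It is the simplest instance of
E.~H.~Brown's twisted tensor product \cite{Br59}. The link between
connecting homomorphisms and cap products is also familiar from group
cohomology \cite[Ch.~V]{Br82}. Our contribution is to observe that this
one identity gives all of Theorem~\ref{thm:A}.

The rest of the note derives the three other principal results of
\cite{PS}. The proof of Theorem~\ref{thm:A} does not depend on this part.

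\subsection{Monodromy action}
A homomorphism $\nu\colon\pi\to\Z$ defines a class
$\nu_{\k}\in H^1(X,\k)$. Being pulled back from the circle, this class
has square zero. For $\k$ a field, let $\beta_q(X,\nu_{\k})$ be the
dimension of the $q$-th cohomology of the Aomoto complex
$(H^*(X,\k),\nu_{\k}\cup -)$. Let $\k\Z_\nu$ be the ring
$\k[t^{\pm1}]$, on which $g\in\pi$ acts as $t^{\nu(g)}$.

\begin{thm}[Papadima--Suciu]
\label{thm:B}
Suppose $X$ has finite type, $\k$ is a field, and $\nu$ is onto. Let
$P^q_0$ and $P^q_{t-1}$ be the free and the $(t-1)$-primary summands
of $H_q(X,\k\Z_\nu)$. For every $q\ge 0$, the following hold.
\begin{enumerate}
\item The modules $P^q_0$ and $P^q_{t-1}$ can be recovered from the
$\gr(\k\Z)$-module $E^\infty(X,\k\Z_\nu)$.
\item The group $\Z$ acts trivially on $P^j_0\oplus P^j_{t-1}$ for all
$j\le q$ precisely when $\beta_j(X,\nu_{\k})=0$ for all $j\le q$.
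\end{enumerate}
\end{thm}

We prove this in \S\ref{sec:mono} by splitting the chain complex into
elementary pieces. This is the usual way of reading a Bockstein
spectral sequence, and it is applied to cyclic covers in
\cite[\S3]{LMW}.

\subsection{Bounds on twisted Betti numbers}
The same splitting, over a cyclotomic ring, gives the next result.

\begin{thm}
\label{thm:C}
Suppose $X$ has finite type. Let $\zeta\in\C$ be a primitive root of
unity of prime-power order $p^r>1$, let $\nu\colon\pi\to\Z$ be a
homomorphism, and put $\rho(g)=\zeta^{\nu(g)}$. For every $q\ge 0$,
\[
\dim_{\C}H^q(X,{}_\rho\C)\le \dim_{\F_p}H^q(X,\F_p).
\]
If $H_*(X,\Z)$ is torsion-free, or if $p^r>2$, then also
\[
\dim_{\C}H^q(X,{}_\rho\C)\le \beta_q(X,\nu_{\F_p}).
\]
\end{thm}

Apart from the alternative hypothesis $p^r>2$, this is
\cite[Theorem~C]{PS}. For $r=1$, a bound which allows torsion, at the
cost of an error term, appears in \cite{LMW}. The condition $p^r>2$
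comes from the ramification of $p$ in $\Z[\zeta]$. Suciu \cite{Su26b}
uses the same arithmetic fact to produce Jordan blocks modulo~$p$.
For $p^r=2$, some restriction on torsion is necessary, by an example
in \cite[\S11.3]{PS}.

\subsection{Minimal complexes}
A finite-type complex is \emph{minimal} if its integral cellular
boundary maps vanish. Its equivariant boundary and coboundary maps then
raise the filtration by powers of the augmentation ideal. The induced
maps $\gr^s\to\gr^{s+1}$ are called their \emph{linearizations}.

\begin{thm}[Papadima--Suciu]
\label{thm:D}
Suppose $X$ is minimal, and $\k$ is $\Z$ or a field.
\begin{enumerate}
\item For each epimorphism $\nu\colon\pi\surj G$, linearizing
$C_\bullet(X,\k G_\nu)$ yields $(E^1(X,\k G_\nu),d^1)$.
\item Linearizing the equivariant cochain complex of the universal
abelian cover yields the universal Aomoto complex. This is
$H^*(X,\k)\otimes\Sym(H_1)$, with $\Sym(H_1)$-linear differential
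$\alpha\otimes 1\mapsto\sum_i (e_i^*\cup\alpha)\otimes e_i$,
where $\{e_i\}$ is a basis of $H_1$.
\end{enumerate}
\end{thm}

\section{Chains with local coefficients}
\label{sec:chains}

In this section, we fix conventions, set up the spectral sequence, and
state the standard facts to be used.

\subsection{The universal cover}
\label{subsec:cover}
Fix a basepoint $y_0\in X$ and a lift $\tilde y_0$ in the universal
cover $\wX$. The group $\pi$ acts on $\wX$ from the left, so that the
lift of a loop $\gamma$ starting at $\tilde y_0$ ends at
$[\gamma]\tilde y_0$. In $\k\pi$, we have
\begin{equation}
\label{eq:additive}
gh-1\equiv (g-1)+(h-1) \pmod{I^2}.
\end{equation}
The identification $H_1\cong I/I^2$ sends the class of a loop $\gamma$
to that of $[\gamma]-1$; see \cite[Ch.~VI]{HS}.

For a right $\k\pi$-module $N$, let
$C_\bullet(X,N)=N\otimes_{\k\pi}C_\bullet(\wX,\k)$ be the cellular
chain complex, with homology $H_*(X,N)$. The cellular and singular
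chain complexes of $\wX$ consist of free $\k\pi$-modules, and are chain
homotopy equivalent over $\k\pi$; see \cite[Lemma~4.2]{Lu}. Thus either
one computes $H_*(X,N)$, together with the connecting homomorphisms of
short exact sequences of coefficients.

\subsection{The spectral sequence}
\label{subsec:ss}
By freeness, the functor $C_\bullet(X,-)$ is exact. Hence the complexes
$C_\bullet(X,MI^s)$, $s\ge0$, filter $C_\bullet(X,M)$, with successive
quotients $C_\bullet(X,\gr^s(M))$. The spectral sequence of this
filtered complex has $E^1_{-s,s+q}=H_q(X,\gr^s(M))$, and $d^1$ is the
connecting homomorphism of
\begin{equation}
\label{eq:ses}
0\to \gr^{s+1}(M)\to MI^s/MI^{s+2}\to \gr^s(M)\to 0 .
\end{equation}
Note that $\pi$ acts trivially on $\gr^s(M)$. Under \eqref{eq:hyp},
the modules $H_q$ are flat over $\k$. The universal coefficient theorem
then gives an isomorphism $\gr^s(M)\otimes H_q\to E^1_{-s,s+q}$,
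$\bar m\otimes[z]\mapsto[\bar m\otimes z]$. This accounts for all of
Theorem~\ref{thm:A} except the formula for $d^1$.

\subsection{The comultiplication}
\label{subsec:aw}
Let $(S_\bullet,\partial)$ be the singular chain complex of $X$ over
$\k$. For a $q$-simplex $\sigma$, write $\sigma_{i\dots j}$ for the
face spanned by the indicated vertices, and $\partial_i\sigma$ for the
face opposite vertex $i$. The comultiplication of $H_*$ is induced by
the Alexander--Whitney diagonal,
\[
\AW(\sigma)=\sum_{i=0}^q\sigma_{0\dots i}\otimes\sigma_{i\dots q},
\]
whose term of bidegree $(1,q-1)$ is $\sigma_{01}\otimes\partial_0\sigma$;
see \cite[Ch.~5]{Sp}. Explicitly, assume \eqref{eq:hyp} and let $z$ be
a $q$-cycle. By the K\"unneth theorem, there are homogeneous cycles
$u_j,v_j$ and a chain $w\in S_\bullet\otimes S_\bullet$ such that
\begin{equation}
\label{eq:nabla}
\AW(z)=\sum_j u_j\otimes v_j+\partial w,
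\qquad\text{and then}\qquad
\nabla_X[z]=\sum_{\deg u_j=1}[u_j]\otimes[v_j].
\end{equation}
The cup product of a $1$-cochain $a$ and a cochain $\alpha$ is given by
$(a\cup\alpha)(\sigma)=a(\sigma_{01})\,\alpha(\partial_0\sigma)$. For
cohomology classes, it follows that
$\langle a\cup\alpha,[z]\rangle=(a\otimes\alpha)(\nabla_X[z])$.

\section{Computing the first differential}
\label{sec:d1}

We now prove Theorem~\ref{thm:A}, and then record what the argument
gives in the absence of \eqref{eq:hyp}.

\subsection{The front edge}
\label{subsec:edge}
Choose a lift $\tilde y\in\wX$ of each point $y\in X$, keeping
$\tilde y_0$ for the basepoint. No continuity is required. For a
singular simplex $\sigma$ with first vertex $y$, let $\tilde\sigma$ be
its lift with first vertex $\tilde y$. These lifts form a $\k\pi$-basis
of the singular chains of $\wX$. They identify the singular $q$-chains
with coefficients in $N$ with $N\otimes S_q$.

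If $\gamma$ is a singular $1$-simplex ending at $y$, then $\tilde\gamma$
ends at $g(\gamma)\tilde y$, for a unique $g(\gamma)\in\pi$. Now let
$\sigma$ have dimension $q\ge1$. For $i\ge1$, the face
$\partial_i\tilde\sigma$ has the same first vertex as $\tilde\sigma$,
so it is the chosen lift of $\partial_i\sigma$. The face
$\partial_0\tilde\sigma$ starts where the front edge of $\tilde\sigma$
ends, so it is $g(\sigma_{01})$ times the chosen lift of
$\partial_0\sigma$. The twisted boundary map on $N\otimes S_\bullet$ is
therefore
\begin{equation}
\label{eq:key}
\partial^N(m\otimes\sigma)=
m\otimes\partial\sigma+m\,\big(g(\sigma_{01})-1\big)\otimes\partial_0\sigma .
\end{equation}

Define a $\k$-linear map $\theta\colon S_\bullet\to I/I^2$ by
$\theta(\gamma)=g(\gamma)-1$ on $1$-simplices, and by zero in other
degrees. For a $2$-simplex $\tau$, locating the last vertex of
$\tilde\tau$ in two ways gives $g(\tau_{02})=g(\tau_{01})g(\tau_{12})$.
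Hence $\theta\partial=0$, by \eqref{eq:additive}. For a loop $\gamma$
at $y_0$ we have $g(\gamma)=[\gamma]$, so $\theta$ induces the
identification $H_1\cong I/I^2$.

\subsection{Proof of Theorem \ref{thm:A}}
\label{subsec:proofA}
Let $m\in MI^s$, with class $\bar m\in\gr^s(M)$, and let
$z=\sum c_\sigma\sigma\in S_q$ be a cycle. We may assume $q\ge1$, as
the target of $d^1$ is zero otherwise. The class
$d^1(\bar m\otimes[z])$ is represented by $\partial^M(m\otimes z)$,
reduced modulo $MI^{s+2}$. Since $\partial z=0$, formula
\eqref{eq:key} shows that this representative is
\[
\sum c_\sigma\,\bar m\,\theta(\sigma_{01})\otimes\partial_0\sigma
=\Phi(\AW(z)),
\]
where $\Phi\colon S_\bullet\otimes S_\bullet\to
\gr^{s+1}(M)\otimes S_\bullet$ is the map
$u\otimes v\mapsto \bar m\,\theta(u)\otimes v$.
As $\theta\partial=0$, we have $\Phi\partial=-(\id\otimes\partial)\Phi$,
so $\Phi$ takes boundaries to boundaries. By \eqref{eq:nabla},
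\[
d^1(\bar m\otimes[z])
=\sum_{\deg u_j=1}\bar m\,\theta(u_j)\otimes[v_j]
=(\gr(\mu_M)\otimes\id)\big(\bar m\otimes\nabla_X[z]\big).
\]
This proves the theorem.\hfill\qed

\subsection{The role of the hypothesis}
\label{subsec:torsion}
Let $\k$ be any commutative ring, and let $0\to A\to N\to B\to 0$ be an
exact sequence of right $\k\pi$-modules, with $\pi$ acting trivially on
$A$ and $B$. The sequence \eqref{eq:ses} is an example. Since
$NI\subset A$ and $AI=0$, the action on $N$ induces a pairing
$B\otimes I/I^2\to A$. Let $\delta\colon H_q(X,B)\to H_{q-1}(X,A)$ be
the connecting homomorphism. Let $\delta_0$ be the ordinary Bockstein,
obtained by giving $N$ the trivial action instead.

\begin{prop}
\label{prop:general}
For every $q$-cycle $c=\sum b_\sigma\otimes\sigma$ in
$B\otimes S_\bullet$, with $q\ge 1$,
\[
\delta[c]=\delta_0[c]+
\Big[\sum b_\sigma\,\theta(\sigma_{01})\otimes\partial_0\sigma\Big].
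\]
\end{prop}

\begin{proof}
Lift each $b_\sigma$ to $m_\sigma\in N$, and apply \eqref{eq:key} to
$\sum m_\sigma\otimes\sigma$. The left side represents $\delta[c]$,
while $\sum m_\sigma\otimes\partial\sigma$ represents $\delta_0[c]$.
\end{proof}

Thus $d^1$ is always the sum of a Bockstein and a cap product.
Hypothesis \eqref{eq:hyp} makes the Bockstein vanish.

\begin{example}
Take $X=\mathbb{RP}^2$ and $\k=\Z$, and let $M=\Z$ with the sign action.
Then $MI^s=2^s\Z$ and $\gr^s(M)=\F_2$. The second boundary map of
$C_\bullet(X,M)$ is zero, hence so is
$d^1\colon H_2(X,\F_2)\to H_1(X,\F_2)$. Here the Bockstein and the cap
product are both non-zero, and they cancel.
\end{example}

\section{Monodromy action and Aomoto Betti numbers}
\label{sec:mono}

Theorems \ref{thm:B} and \ref{thm:C} both concern a complex over a
principal ideal domain. We begin with the algebra common to the two.

\subsection{Elementary complexes}
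Let $R$ be a principal ideal domain, $x\in R$ a prime element, and
$\kappa=R/xR$. The $x$-adic associated graded ring of $R$ is $\kappa[x]$.
Let $C$ be a non-negatively graded complex of finitely generated free
$R$-modules. Write $r_q$ for the rank of $H_q(C)$. For $i\ge1$, write
$e^q_i$ for the number of summands $R/x^iR$ in the primary
decomposition of $H_q(C)$. Finally, let $\delta$ be the connecting
homomorphism of
\[
0\to C/xC\xrightarrow{\ x\ } C/x^2C\to C/xC\to 0 .
\]

\begin{lemma}
\label{lem:smith}
In total degree $q$, the $E^\infty$ term of the $x$-adic spectral
sequence of $C$ is the $\kappa[x]$-module
$\kappa[x]^{r_q}\oplus\bigoplus_{i\ge1}(\kappa[x]/x^i)^{e^q_i}$.
Moreover, $\delta^2=0$, and
\begin{equation}
\label{eq:count}
\dim_\kappa H_q\big(H_*(C/xC),\delta\big)
=r_q+\sum_{i\ge2}\big(e^q_i+e^{q-1}_i\big).
\end{equation}
\end{lemma}

\begin{proof}
The boundaries form free modules, so the cycles are a direct summand of
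each $C_q$. Put the inclusion of boundaries into cycles in Smith normal
form. This splits $C$ into complexes of two kinds, finitely many in
each degree. It suffices to check the claims on each summand.

The first kind is a copy of $R$, in some degree $q$. It contributes $1$
to $r_q$. In degree $q$, it contributes $\kappa[x]$ to $E^\infty$, and
$\kappa$ to the homology of $\delta$.

The second kind is $R\xrightarrow{ux^i}R$, in degrees $q+1$ and $q$,
with $x\nmid u$. Its homology is $R/x^iR\oplus R/uR$, in degree $q$.
If $i=0$, then $E^1=0$, and there is no contribution. If $i\ge1$, then
$E^1$ is $\kappa[x]$ in both degrees. The only non-zero differential is
$d^i$, which is multiplication by $\bar ux^i$ and leaves
$\kappa[x]/x^i$ in degree $q$. The map $\delta\colon\kappa\to\kappa$ is
bijective if $i=1$, and zero if $i\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Take $R=\k[t^{\pm1}]$, $x=t-1$, and $C=C_\bullet(X,\k\Z_\nu)$. Since
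$\nu$ is onto, $RI^s=x^sR$, and the spectral sequence of
Lemma~\ref{lem:smith} is the equivariant one. By the lemma, its
$E^\infty$ term determines $r_q$ and all $e^q_i$. This is Part~(1).

We have $t^{\nu(g)}-1\equiv\nu(g)x \pmod{x^2}$. Theorem~\ref{thm:A},
with $s=0$, thus gives $\delta=(\nu_{\k}\otimes\id)\circ\nabla_X$,
which is the transpose of $\nu_{\k}\cup-$. By \eqref{eq:count},
\[
\beta_j(X,\nu_{\k})=r_j+\sum_{i\ge2}\big(e^j_i+e^{j-1}_i\big).
\]
On the other hand, $t$ acts trivially on $P^j_0\oplus P^j_{t-1}$
exactly when $r_j=0$ and $e^j_i=0$ for all $i\ge2$. Part~(2)
follows.\hfill\qed

\section{Bounds on twisted Betti numbers}
\label{sec:bounds}

In this section, we apply Lemma~\ref{lem:smith} over a ring of
characteristic $0$ whose residue field has characteristic $p$.

\subsection{The cyclotomic valuation ring}
Put $x=\zeta-1$, and let $R\subset\C$ be the localization of
$\Z[\zeta]$ at the prime ideal $(x)$. This is a discrete valuation ring
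with uniformizer $x$ and residue field $\F_p$, and
$pR=x^{\varphi(p^r)}R$, where $\varphi$ is Euler's function; see
\cite[Ch.~I, \S10]{Ne}. Let $\pi$ act on $R$ through $\rho$, take
$\k=\Z$, and set $C=C_\bullet(X,R)$. Then $C/xC=C_\bullet(X,\F_p)$, with
untwisted coefficients. Extending scalars to $\C$ and dualizing, we get
$r_q=\dim_{\C}H^q(X,{}_\rho\C)$.

\subsection{Proof of Theorem \ref{thm:C}}
By \eqref{eq:count},
\[
r_q\le\dim_{\F_p}H_q\big(H_*(X,\F_p),\delta\big)\le\dim_{\F_p}H_q(X,\F_p).
\]
This gives the first inequality. For the second, it is enough to show
that $\delta$ is the transpose of $\nu_{\F_p}\cup-$. Apply
Proposition~\ref{prop:general} to
\begin{equation}
\label{eq:cyclo}
0\to\F_p\xrightarrow{\ x\ }R/x^2R\to\F_p\to0 .
\end{equation}
Since $\zeta^{\nu(g)}-1\equiv\nu(g)x\pmod{x^2}$, the map
$\delta-\delta_0$ is that transpose. It remains to see that $\delta_0=0$.

If $H_*(X,\Z)$ is torsion-free, every mod $p$ homology class comes from
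an integral cycle $z$. The chain $1\otimes z$ is then an untwisted
cycle with coefficients in $R/x^2R$ which lifts the class, so
$\delta_0=0$. If $p^r>2$, then $\varphi(p^r)\ge2$, so $p\in x^2R$.
In this case \eqref{eq:cyclo} is a sequence of $\F_p$-vector spaces.
It splits as such, and again $\delta_0=0$.\hfill\qed

\section{Minimality and linearization}
\label{sec:minimal}

We close with the proof of Theorem~\ref{thm:D}. Let $X$ be minimal.
Then \eqref{eq:hyp} holds, and $C_q(X,\k)=H_q$.

\subsection{The chain complex}
Let $J$ be the augmentation ideal of $\k G$. As $\nu$ is onto,
$\k G_\nu\cdot I^s=J^s$. By minimality, the complexes
$C_\bullet(X,J^s/J^{s+1})$ have zero differential. So $E^1$ is the
associated graded of $C_\bullet(X,\k G_\nu)$, and $d^1$ is the map
$\gr^s\to\gr^{s+1}$ induced by the boundary. This is Part~(1).

\subsection{The cochain complex}
Now let $G$ be the abelianization of $\pi$. It is free abelian of finite
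rank, so $\gr(\k G)=\Sym(H_1)$. The equivariant cochain complex is the
$\k G$-dual of $C_\bullet(X,\k G_\nu)$, and its linearization is
$\Sym(H_1)$-linear. Let $\alpha\in H^{q-1}(X,\k)$ and $h\in H_q$. By
Part~(1) and Theorem~\ref{thm:A}, the linearized coboundary of
$\alpha\otimes1$ takes $h$ to
\[
(\id\otimes\alpha)(\nabla_X h)
=\sum_i(e_i^*\otimes\alpha)(\nabla_X h)\,e_i
=\sum_i\langle e_i^*\cup\alpha,h\rangle\,e_i .
\]
This is Part~(2).\hfill\qed

\end{document}
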